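\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\cl}{cl}
\newcommand{\dG}{d(\widehat\Gamma)}
\newcommand{\F}{\mathbb F}

\title{The optimal lower bound for the number of generators\\ of a free profinite product of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_1,\dots,G_n$ be nontrivial finite groups and let $s=\max_i d(G_i)\ge2$. We prove that their free profinite product needs at least $\max\{n+1,\ s+\lfloor (n-1)/2\rfloor\}$ generators, and that this bound is attained for every $n$ and $s$. For solvable factors we prove the lower bound $n+s-1$. It was conjectured that exactly $n+s-1$ generators are needed when the orders are pairwise coprime. We prove this for groups of prime power order, and show that in general both conjectured inequalities are false.
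\end{abstract}

\section{Introduction}

Throughout, $n\ge2$, the groups $G_1,\dots,G_n$ are finite and nontrivial, and
\[
\Gamma=G_1*\dots*G_n,\qquad s=\max_i d(G_i).
\]
Here $d$ is the minimal number of (topological) generators. We write $\widehat\Gamma$ and $\widetilde\Gamma$ for the profinite and prosolvable completions. Thus $\dG$ is the largest value of $d(X)$ for a finite group $X$ generated by copies of the $G_i$.

\paragraph{Previous results.}
The Grushko--Neumann theorem gives $d(\Gamma)=\sum d(G_i)$. Lucchini \cite{L1} showed that this formula fails for $\widehat\Gamma$. For factors of pairwise coprime orders the following upper bounds are known. Kov\'acs and Sim \cite{KS} proved $d(\widetilde\Gamma)\le n+s-1$ for solvable factors. Lucchini \cite{L2} proved $\dG\le 2s+O(n)$, and $\dG\le n+s$ if the factors have prime power order.

The best general lower bounds I know of, apart from the trivial $\dG\ge s$, are those of Ab\'ert and Heged\H us \cite{AH}:
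\[
\dG\ge n,\qquad \dG\ge n-1+\max_i d(G_i/G_i').
\]
They record the following conjecture and prove it for $s=1$.

\medskip\noindent\textbf{Conjecture.} \emph{If the $G_i$ have pairwise coprime orders, then $\dG=n+s-1$.}

\paragraph{New results.}
The main theorem gives the best possible lower bound in terms of $n$ and $s$. Put
\[
\kappa=\log_{60}(90/53)=0.129\ldots<1/7 .
\]

\begin{thm}\label{A}
If $s\ge2$, then
\begin{equation}\label{main}
\dG\ \ge\ \max\Bigl\{n+1,\ s+\Bigl\lfloor\frac{n-1}2\Bigr\rfloor\Bigr\}.
\end{equation}
For all $n,s\ge2$ there are groups $G_1,\dots,G_n$ for which equality holds. Moreover, for any factors numbered so that $d(G_1)=s\ge2$,
\begin{equation}\label{orders}
\dG\ >\ n+s-2-\kappa-\sum_{i=2}^n\frac1{|G_i|}.
\end{equation}
\end{thm}

Next, the abelianization in the second bound of \cite{AH} can be replaced by any solvable quotient.

\begin{thm}\label{B}
If some $G_i$ has a solvable quotient $Q$, then $\dG\ge n+d(Q)-1$. If all the $G_i$ are solvable, then $\dG\ge d(\widetilde\Gamma)\ge n+s-1$.
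\end{thm}

In particular the Kov\'acs--Sim bound is always an equality. Finally we settle the conjecture.

\begin{thm}\label{C}\leavevmode
\begin{enumerate}
\item[(i)] If the $G_i$ are $p_i$-groups for distinct primes $p_i$, then $\dG=n+s-1$.
\item[(ii)] For all $n,s\ge2$ there are metabelian groups $G_i$ of pairwise coprime orders with $\dG\ge n+s$.
\item[(iii)] Let $G_i=C_{p_i}$ for $2\le i\le n$, where the $p_i\ge7$ are distinct primes. For every sufficiently large $s$ there is a direct power $G_1$ of $A_5$ with $d(G_1)=s$ and
\[
\dG\le\Bigl\lceil n+s-2+\kappa-\sum_{i=2}^n\frac1{p_i}\Bigr\rceil .
\]
\end{enumerate}
\end{thm}

Taking $p_2=7$ in (iii) gives $\dG\le n+s-2$. So both conjectured inequalities fail for every $n\ge2$. The reciprocals of the first $n$ primes sum to $\log\log n+O(1)$. Hence \eqref{orders} and (iii) show that, for $s\ge s_0(n)$, the minimum of $\dG$ over factors of pairwise coprime orders is
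\[
n+s-\log\log n+O(1),
\]
with an absolute implied constant.

\paragraph{Method.}
Ab\'ert and Heged\H us count homomorphisms to a finite group. We count cocycles with values in powers of a simple group. Combined with the minimal quotient technique of Gasch\"utz and of Dalla Volta and Lucchini \cite{DVL}, this gives upper bounds as well as lower bounds. Theorem~\ref{B}, Theorem~\ref{C}(ii) and the bound $n+1$ do not use the classification of finite simple groups. The other results do. In particular we use that a finite simple group is $2$-generated and has solvable outer automorphism group.

\section{Counting cocycles}

Let a group $G$ act on a finite group $N\neq1$. Let $Z^1(G,N)$ be the set of maps $f:G\to N$ with $f(xy)=f(x)\,{}^xf(y)$. These correspond to the homomorphic sections of $N\rtimes G\to G$, and are determined by their values on generators of $G$. For a finite simple group $T$, possibly abelian, put
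\[
\eta_T(G)=\sup\frac{\log|Z^1(G,N)|}{\log|N|},
\]
where the supremum is over all $N=T^j$ with $j\ge1$ and all actions of $G$ on $N$. Clearly $\eta_T(G)\le d(G)$, and $\eta_T(G)\ge\eta_T(Q)$ for every quotient $Q$ of $G$.

Arbitrary actions of the $G_i$ on $N$ combine to an action of $\Gamma$, and
\begin{equation}\label{prod}
|Z^1(\Gamma,N)|=\prod_i|Z^1(G_i,N)|.
\end{equation}

\begin{lemma}\label{lower}
For every finite simple group $T$ we have $\dG\ge\sum_i\eta_T(G_i)$.
\end{lemma}
\begin{proof}
Let $G_i$ act on a power $N_i$ of $T$. Replacing $N_i$ by a direct power of itself does not change $\log|Z^1(G_i,N_i)|/\log|N_i|$. So we may assume that all the $N_i$ are the same group $N$. Cocycles of $\Gamma$ correspond to homomorphisms into the finite group $N\rtimes\Aut N$ that lift the action. These extend continuously to $\widehat\Gamma$, and each topological generator has at most $|N|$ possible images. Hence $|Z^1(\Gamma,N)|\le|N|^{\dG}$. Now use \eqref{prod}.
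\end{proof}

For a converse we need some known facts about a finite group $L$ with a unique minimal normal subgroup $N$, where $N$ is nonabelian. Lucchini and Menegazzo \cite{LM} proved that $d(L)=\max\{2,d(L/N)\}$. Suppose that $D\ge d(L)$ and that $x_1,\dots,x_D$ generate $L$ modulo $N$. The proportion $P_{L,N}(D)$ of tuples $(u_i)\in N^D$ with $\langle u_1x_1,\dots,u_Dx_D\rangle=L$ does not depend on the $x_i$ (Gasch\"utz \cite{Ga}). Detomi and Lucchini \cite{DL} proved that
\[
P_{L,N}(D)\ge 53/90 .
\]

\begin{lemma}\label{witness}
Let $X$ be a finite group with $d(X)>D\ge1$. Assume that $D\ge2$ or that $X$ is solvable. Then $X$ has a chief factor $N$ such that one of the following holds.
\begin{enumerate}
\item[(a)] $N$ is abelian and $|Z^1(X,N)|>|N|^D$.
\item[(b)] $N$ is nonabelian and $|Z^1(X,N)|>P_{L,N}(D)|N|^D\ge\frac{53}{90}|N|^D\ge|N|^{D-\kappa}$, where $L=X/C_X(N)$.
\end{enumerate}
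\end{lemma}
\begin{proof}
Passing to a quotient, we may assume that every proper quotient of $X$ is $D$-generated. Let $N$ be a minimal normal subgroup, let $C=C_X(N)$, and let $x_1,\dots,x_D$ generate $X$ modulo $N$. For $u\in N^D$ put $K_u=\langle u_1x_1,\dots,u_Dx_D\rangle$. Then $K_uN=X$ and $K_u\neq X$.

Call $u$ \emph{good} if $K_uC=X$. In that case $K_u\cap N$ is normal in $X$ and proper in $N$, so $K_u$ is a complement to $N$. Distinct good tuples give distinct complements, because a complement meets $Nx_i$ in just one element.

A complement $K$, with projection $\rho:X\to K$, gives the cocycle $x\mapsto\rho(x)x^{-1}$. This cocycle takes the value $1$ exactly on $K$. Counting the trivial cocycle too, we see that $|Z^1(X,N)|$ exceeds the number of good tuples.

If $N$ is abelian, then $N\le C$ and every tuple is good. Otherwise $N$ embeds in $L=X/C$ as its unique minimal normal subgroup, and $d(L)\le D$ by \cite{LM}. The proportion of good tuples is then $P_{L,N}(D)$. The last inequality in (b) holds because $|N|\ge60$.
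\end{proof}

Applying Lemma~\ref{witness} to the finite quotients of $\Gamma$ gives the following criterion.

\begin{lemma}\label{upper}
Let $D\ge2$ be an integer. Suppose that for every action of $\Gamma$ on a power $N$ of a finite simple group we have $|Z^1(\Gamma,N)|\le|N|^D$ if $N$ is abelian, and $|Z^1(\Gamma,N)|\le\frac{53}{90}|N|^D$ if not. Then $\dG\le D$. In particular this holds if $\sum_i\eta_T(G_i)\le D-\kappa$ for all finite simple $T$. \qed
\end{lemma}

We also need the counting form of Shapiro's lemma.

\begin{lemma}\label{shapiro}
Let a finite group $G$ act on $N=T_1\times\dots\times T_j$, permuting the factors transitively, and let $H$ be the stabilizer of $T_1$. Then
\[
|Z^1(G,N)|=|T_1|^{j-1}|Z^1(H,T_1)|.
\]
Consequently $\eta_T(G)\ge1-1/|G|$ for every finite simple $T$.
\end{lemma}
\begin{proof}
Let $\pi:N\to T_1$ be the projection, and identify $u\in N$ with the function $g\mapsto\pi({}^gu)$. Then $N$ is the group of functions $\psi:G\to T_1$ with $\psi(hg)={}^h\psi(g)$ for $h\in H$, and $({}^x\psi)(g)=\psi(gx)$.

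For a cocycle $f$, the map $\varphi=\pi f$ satisfies
\[
\varphi(hg)=\varphi(h)\,{}^h\varphi(g)\quad(h\in H),\qquad f(x)(g)=\varphi(g)^{-1}\varphi(gx).
\]
Conversely, if $\varphi:G\to T_1$ satisfies the first identity, then the second defines a cocycle $f$ with $\pi f=\varphi$. Such a $\varphi$ is specified by an element of $Z^1(H,T_1)$ and arbitrary values on representatives of the other $j-1$ right cosets of $H$. For the last assertion, let $G$ permute $|G|$ copies of $T$ regularly.
\end{proof}

\section{Abelian coefficients and Theorem \ref{B}}

The next lemma is essentially known from the theory of augmentation ideals and presentation rank. See \cite{CGK}, and \cite{GL} for related work on free products. We include a proof.

\begin{lemma}\label{modules}
Let $G\ne1$ be a finite group.
\begin{enumerate}
\item[(a)] $\eta_{C_p}(G)\ge1$ for every prime $p$.
\item[(b)] If $G$ is solvable, then $\eta_{C_p}(G)>d(G)-1$ for some $p$.
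\item[(c)] If $G$ is not cyclic, then $\eta_{C_p}(G)>1$ for some $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $G$ is a $p$-group, use the trivial module $\F_p$. Otherwise $G$ has a nontrivial simple $\F_pG$-module $M$, and there are $|M|$ coboundaries.

(b) This follows from (a) if $G$ is cyclic, and from Lemma~\ref{witness} if not.

(c) By (b) we may assume that $G$ is not nilpotent. Then some prime $p$ divides $|O^p(G)|$, since otherwise $G$ would embed in $\prod_pG/O^p(G)$. Let $V$ be the projective cover of the trivial $\F_pG$-module. It is free over every subgroup of order $p$, so $O^p(G)$ acts nontrivially on it. Hence $V$ has a nontrivial composition factor.

Choose a submodule $U$ minimal such that all composition factors of $V/U$ are trivial. Then $0\ne U\ne V$. A simple quotient $M=U/U_0$ is nontrivial by minimality. The module $V/U_0$ has a simple head, so it is indecomposable and $\Ext^1(V/U,M)\ne0$. Therefore $H^1(G,M)=\Ext^1(\F_p,M)\ne0$, and $|Z^1(G,M)|=|M|\,|H^1(G,M)|>|M|$.
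\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We may assume $Q\neq 1$, since Lemmas \ref{lower} and \ref{modules}(a) give $\dG\ge n$. Choose $p$ with $\eta_{C_p}(Q)>d(Q)-1$. The same two lemmas give $\dG>(d(Q)-1)+(n-1)$, which is the first claim.

If all the $G_i$ are solvable, this argument provides $\F_pG_i$-modules $M_i$ with
\[
\sum_i\frac{\dim Z^1(G_i,M_i)}{\dim M_i}>n+s-2 .
\]
Let $\Gamma$ act on $M=M_1\otimes\dots\otimes M_n$ through $\prod G_i$. As a $G_i$-module, $M$ is a direct power of $M_i$. Hence $|Z^1(\Gamma,M)|>|M|^{n+s-2}$. The group $M\rtimes\prod G_i$ is solvable, so the proof of Lemma~\ref{lower} gives $|Z^1(\Gamma,M)|\le|M|^{d(\widetilde\Gamma)}$.
\end{proof}

\section{Involutions}

If $C_2$ acts on $N$ through an automorphism $\alpha$, then $|Z^1(C_2,N)|$ is the number $I(\alpha)$ of elements of $N$ inverted by $\alpha$. We need bounds in both directions. The lower bound is used only for \eqref{main} when $n$ is odd and all factors but one have order $2$.

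\begin{lemma}\label{many}
Every nonabelian finite simple group $T\not\cong M_{23}$ has an automorphism $\alpha$ with $\alpha^2=1$ and $I(\alpha)^2\ge2|T|$. For $M_{23}$ the same holds with $1.4$ in place of $2$.
\end{lemma}
\begin{proof}
\emph{Alternating groups.} Let $t_m$ be the number of solutions of $x^2=1$ in $S_m$. Then $t_4=10$, $t_5=26$ and $t_m=t_{m-1}+(m-1)t_{m-2}$. By induction $t_m\ge2\sqrt{m!}$ for $m\ge4$. One coset of $A_m$ contains at least half of the solutions. So either the identity or conjugation by a transposition has $I(\alpha)^2\ge m!$.

In general $\alpha$ inverts every $x^{-1}\alpha(x)$, so $I(\alpha)\ge|T:C_T(\alpha)|$. For the remaining groups it therefore suffices to bound $R=|T|/|C_T(\alpha)|^2$ from below.

\emph{Sporadic groups and the Tits group.} For $McL$ take an outer involution, with centralizer $M_{11}$. Otherwise take an inner involution with smallest centralizer. The centralizer orders in \cite{Atlas} give $R>2$, except that $R=10200960/2688^2>1.4$ for $M_{23}$.

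\emph{Suzuki and Ree groups.} The simple groups ${}^2B_2(q)$, ${}^2G_2(q)$, ${}^2F_4(q)$ have involution centralizers of orders $q^2$, $q(q^2-1)$, $q^{10}(q^2-1)$ respectively \cite{AS,GLS}. In each case $R>q-1\ge7$.

\emph{Other groups of Lie type.} Write $T=\mathbf G^F/Z$, where $\mathbf G$ is simply connected over $\F_q$, of rank $r$, with $\nu$ positive roots. The centre $Z$ has order $z\le r+1$. The order formulas give
\[
|T|\ge\frac{c_q\,q^{2\nu+r}}z,\qquad c_q=(1-q^{-4})\prod_{i\ge2}(1-q^{-i}).
\]
Here $c_2>1/2$, and $c_q>0.82$ for $q\ge3$.

Suppose $q$ is odd. Let $\alpha$ be the Chevalley involution, given by $x_{\pm a}(t)\mapsto x_{\mp a}(-t)$ for simple roots $a$. It commutes with the standard (possibly twisted) Frobenius map $F$. Its centralizer $\mathbf K$ in $\mathbf G$ is connected reductive of dimension $\nu$. It is semisimple except in type $C_r$ (including $A_1$ and $B_2$), where its centre has dimension one \cite[\S4.3]{GLS}. Thus $|C_T(\alpha)|\le|\mathbf K^F|\le q^\nu$, with an extra factor $1+1/q$ on the right in type $C_r$.

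Outside type $C_r$ we have $r\ge2$ and $R\ge0.82\cdot3^r/(r+1)>2$. In type $C_r$ we have
\[
R\ge\frac{0.41\,q^r}{(1+1/q)^2},
\]
which exceeds $2$ if $r\ge2$ or $q\ge7$. This leaves only $\mathrm{PSL}_2(5)\cong A_5$.

Suppose $q$ is even. Put $o_m=|\Sp_{m-1}(q)|$ for odd $m$, and $o_m=q^{m-1}|\Sp_{m-2}(q)|$ for even $m$. Then $o_m\le q^{m(m-1)/2}$. The classification of involutions by Aschbacher and Seitz \cite{AS} (see also \cite[Chapter 3]{BG}) gives the following elements of $\Aut T$.
\[
\begin{array}{l|l|l|l}
\text{type}&\alpha&|C_T(\alpha)|&\nu\\ \hline
A_1&\text{transvection}&q&1\\
A_r,\ {}^2A_r\ (r\ge2)&\text{graph}&o_{r+1}&r(r+1)/2\\
B_r,\ C_r&b_r\text{ or }c_r&q^{r(r+1)/2}o_r&r^2\\
D_r,\ {}^2D_r&b_r\text{ or }c_r&q^{r(r-1)/2}o_r&r(r-1)\\
G_2&\text{inner}&q^3|\SL_2(q)|&6\\
{}^3D_4&\text{inner}&q^9|\SL_2(q)|&12\\
F_4&\text{inner}&q^{18}|\SL_2(q)|^2&24\\
E_6,\ {}^2E_6&\text{graph}&q^{15}|\Sp_6(q)|&36\\
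E_7&\text{inner}&q^{42}|\Sp_6(q)|&63\\
E_8&\text{inner}&q^{84}|\Sp_8(q)|&120
\end{array}
\]
In every row $|C_T(\alpha)|\le q^\nu$, so $R>q^r/(2z)$. It remains to check that $q^r/z\ge4$. If $r=1$, then $q\ge4$ and $z=1$. If $r\ge2$ and $q\ge4$, use $z\le r+1$. If $r\ge2$ and $q=2$, then either $z=1$, or $z=3$ and $r\ge5$, since $\mathrm{PSU}_3(2)$ is not simple.
\end{proof}

Let $\ell(T)$ be the largest $l\ge0$ such that $A_5^{\,l}$ embeds in $T$.

\begin{lemma}\label{few}
Let $C_2$ act on $N=T^j$, where $T$ is nonabelian simple.
\begin{enumerate}
\item[(a)] $|Z^1(C_2,N)|\le\frac{53}{90}|N|$.
\item[(b)] For each $\varepsilon>0$ there is $l_0$, depending only on $\varepsilon$, such that $|Z^1(C_2,N)|\le|N|^{1/2+\varepsilon}$ whenever $\ell(T)>l_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the Brauer--Fowler argument. Cocycles correspond to the involutions of $N\rtimes C_2$ outside $N$. If $x,y$ are two of these, then $x$ inverts $g=xy\in N$. For a given $g$ there are at most $|C_N(g)|$ such $x$. Writing $\cl$ for the number of conjugacy classes, we get
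\[
|Z^1(C_2,N)|^2\le\sum_{g\in N}|C_N(g)|=\cl(N)|N| .
\]
Since $N$ is perfect, its nontrivial irreducible characters have degree at least $2$. Hence $\cl(N)\le(|N|+3)/4<0.27|N|$, which gives (a).

Since $\cl(N)=\cl(T)^j$, part (b) follows once we show that $\log\cl(T)/\log|T|\to0$ as $\ell(T)\to\infty$. A faithful representation of $A_5^{\,l}$ over any field has dimension at least $l$, because the group contains both $C_3^l$ and $C_5^l$. So as $\ell(T)\to\infty$, the group $T$ is alternating of degree $m\to\infty$ or of Lie type of rank $r\to\infty$. In the first case $\cl(T)\le2^m$. In the second, $\cl(T)\le(6q)^r$ by Liebeck and Pyber \cite{LP}, while $|T|\ge q^{r(r+1)/2}$.
\end{proof}

\section{Proof of Theorem \ref{A}}

\subsection*{The lower bounds}

Let $d(G_1)=s\ge2$. Lemmas \ref{lower} and \ref{modules}(a),(c) give $\dG\ge n+1$. This proves \eqref{main} and \eqref{orders} for $s=2$.

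Let $s\ge3$. Apply Lemma~\ref{witness} to $G_1$ with $D=s-1$, obtaining $N=T^j$. If $T$ is abelian, Lemmas \ref{lower} and \ref{modules}(a) give $\dG\ge n+s-1$, which implies both bounds. Otherwise $\eta_T(G_1)>s-1-\kappa$, and Lemmas \ref{lower} and \ref{shapiro} give
\[
\dG>s-1-\kappa+\sum_{i=2}^n\Bigl(1-\frac1{|G_i|}\Bigr).
\]
This is \eqref{orders}. If $n$ is even, it implies $\dG>s-1+(n-2)/2$, and \eqref{main} follows. If $n$ is odd and $|G_i|\ge3$ for some $i\ge2$, then $\kappa<1/6$ gives $\dG>s-1+(n-1)/2$. Again \eqref{main} follows.

There remains the case where $n\ge3$ is odd and $G_2\cong\dots\cong G_n\cong C_2$. Let $G_2$ and $G_3$ act on each coordinate of $N$ through the automorphism $\alpha$ of Lemma~\ref{many}. Put $\beta=I(\alpha)^2/|T|$ and $P=P_{L,N}(s-1)$, with $L$ as in Lemma~\ref{witness}. Then
\[
\prod_{i=1}^3|Z^1(G_i,N)|>P\beta^j|N|^s .
\]
We claim that $P\beta^j\ge1$. Unless $N\cong M_{23}$, we have $\beta^j\ge1.96>90/53$, and the claim holds. If $N\cong M_{23}$, then $L\cong M_{23}$, as this group has no outer automorphisms. It has seven classes of maximal subgroups, one of index $23$ and six of index at least $253$ \cite{Atlas}. Since $s-1\ge2$, we get $P\ge1-\frac1{23}-\frac6{253}>0.9$, and so $P\beta>1$.

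Hence $\sum_{i\le3}\eta_T(G_i)>s$. Each remaining factor contributes at least $1/2$, so $\dG>s+(n-3)/2$. This proves \eqref{main}.

\subsection*{Powers of a simple group}

Let $S$ be nonabelian simple, and let $\phi_t(S)$ be the number of its generating $t$-tuples. The group $\Aut S$ acts freely on these tuples. By a theorem of Hall \cite{Ha}, a $t$-tuple in $S^k$ generates $S^k$ if and only if its $k$ projections generate $S$ and lie in distinct $\Aut S$-orbits. For $s\ge3$ define
\[
S[s]=S^k,\qquad k=1+\frac{\phi_{s-1}(S)}{|\Aut S|}\le\frac{2\phi_{s-1}(S)}{|\Aut S|}.
\]
Since $\phi_s(S)\ge2\phi_{s-1}(S)$, Hall's theorem gives $d(S[s])=s$.

\begin{lemma}\label{power}
Let $G=S^k$, let $T$ be any finite simple group, and put $h=\log|\Hom(G,T)|/\log|T|$. Then $\eta_T(G)\le\max\{2,h\}$.
\end{lemma}
\begin{proof}
Let $G$ act on $N=T^j$. Suppose first that $T$ is abelian. Since $Z^1(G,-)$ is left exact, we may assume that $N$ is a simple module. If it is trivial, then $Z^1(G,N)=0$. Otherwise some simple factor $S_1$ of $G$ acts nontrivially, and so $N^{S_1}=0$. A cocycle vanishing on the normal subgroup $S_1$ takes values in $N^{S_1}$. Hence restriction to $S_1$ is injective, and $|Z^1(G,N)|\le|N|^2$.

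Now let $T$ be nonabelian. Treating the orbits separately, we may assume that $G$ is transitive on the $j$ factors. Let $K$ be the kernel of this permutation action and $H$ a point stabilizer. Then $K$ is a product of simple factors of $G$, so $H=K\times H_0$, where $H_0$ embeds in $\mathrm{Sym}(j)$. Every subgroup of $\mathrm{Sym}(j)$ can be generated by $j-1$ elements \cite{Je}.

The perfect group $K$ acts on $T$ by inner automorphisms, say through $\theta:K\to T$. Pointwise multiplication by $\theta$ is a bijection $Z^1(K,T)\to\Hom(K,T)$, and $|\Hom(K,T)|\le|T|^h$. Therefore $|Z^1(H,T)|\le|T|^{h+j-1}$. By Lemma~\ref{shapiro},
\[
|Z^1(G,N)|\le|T|^{h+2(j-1)}\le|N|^{\max\{2,h\}}.\qedhere
\]
\end{proof}

\subsection*{Equality in \eqref{main}}

Take $G_2=\dots=G_n=C_2$. If $s=2$, take $G_1=C_2^2$; then $\dG\le d(\Gamma)=n+1$.

Let $s\ge3$, and let $D$ be the right side of \eqref{main}. Put $b=2s+n-3$ and $\varepsilon=1/(4b)$, and note that $2D\ge b+1$. Let $l_0$ be as in Lemma~\ref{few}(b). Choose $S=\Sp_{2r}(2)$ with $r\ge3$ and $\ell(S)>l_0$. This is possible because $S$ contains $\Sp_4(2)^{\lfloor r/2\rfloor}$ and $\Sp_4(2)\cong S_6$. Take $G_1=S[s]$.

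Every $g\in S$ can be written as $g=xy$ with $x^2=y^2=1$ \cite{Gow,EN}. If $g\ne1$, then $g=y(yxy)$ is a second such expression. Factorize the entries of each generating $(s-1)$-tuple in this way. We obtain at least $2\phi_{s-1}(S)$ generating $(2s-2)$-tuples whose entries have square $1$. By Hall's theorem, $G_1$ is generated by at most $2s-2$ involutions. So $\Gamma$ is generated by at most $b$ involutions.

We now check the hypothesis of Lemma~\ref{upper}. Let $\Gamma$ act on $N=T^j$. If $S$ embeds in $T$, then $\ell(T)>l_0$, and Lemma~\ref{few}(b) gives
\[
|Z^1(\Gamma,N)|\le|N|^{b(1/2+\varepsilon)}\le|N|^{D-1/4}\le\tfrac{53}{90}|N|^D .
\]
If $S$ does not embed in $T$, then $\Hom(G_1,T)$ is trivial. Lemma~\ref{power} gives $|Z^1(G_1,N)|\le|N|^2$, so $|Z^1(\Gamma,N)|\le|N|^{n+1}\le|N|^D$. When $T$ is nonabelian, Lemma~\ref{few}(a) applied to $G_2$ improves this by the factor $53/90$.

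Hence $\dG\le D$, and Theorem~\ref{A} is proved. \qed

\section{Proof of Theorem \ref{C}}

\subsection*{(i) Groups of prime power order}

Theorem~\ref{B} gives $\dG\ge n+s-1$. The reverse inequality is trivial for $s=1$, so let $s\ge2$.

Let $\Gamma$ act on a power $N$ of a simple group. Let $U_i$ be a Sylow $p_i$-subgroup of $Y_i=N\rtimes G_i$, and let $e_i$ be its index in its normalizer. Then $Y_i$ has $|N|/(e_i|N|_{p_i})$ Sylow $p_i$-subgroups. Every section $G_i\to Y_i$ has its image in one of them, and each contains the images of at most $|N|_{p_i}^s$ sections. By \eqref{prod},
\begin{equation}\label{sylow}
|Z^1(\Gamma,N)|\le|N|^n\prod_i\frac{|N|_{p_i}^{s-1}}{e_i}\le|N|^{n+s-1}.
\end{equation}

Suppose that $N$ is nonabelian. By Burnside's $p^aq^b$ theorem, some prime $p\ge5$ divides $|N|$. If $p$ is not among the $p_i$, the last bound in \eqref{sylow} can be divided by $p^{s-1}$. If $p=p_i$, we use a theorem of Guralnick, Malle and Navarro \cite{GMN}: a finite group with a self-normalizing Sylow $p$-subgroup, $p\ge5$, is solvable. It gives $e_i\ge2$. In both cases $|Z^1(\Gamma,N)|\le\frac12|N|^{n+s-1}$, and Lemma~\ref{upper} applies. \qed

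\subsection*{(ii) Failure of the conjectured upper bound}

Let $u_s$ be the number of $s$-tuples in $A_5$ that generate a subgroup of order prime to $5$. The maximal such subgroups are five copies of $A_4$ and ten copies of $S_3$. A noncyclic subgroup of order prime to $5$ lies in exactly one of these fifteen groups. Each of the ten subgroups of order $3$ and the fifteen subgroups of order $2$ lies in exactly three. Hence, for $s\ge2$,
\[
u_s=5\cdot12^s+10\cdot6^s-20\cdot3^s-30\cdot2^s+36>60\cdot12^{s-1}.
\]

Let $F_s$ be the free group of rank $s$. Let $G_1$ be its quotient by the intersection of the kernels of the corresponding $u_s$ homomorphisms to $A_5$. Then $G_1$ is a finite metabelian $\{2,3\}$-group. It maps onto $C_2^s$, so $d(G_1)=s$. The trivial action on $A_5$ gives
\[
\eta_{A_5}(G_1)\ge\log_{60}u_s=1+(s-1)\log_{60}12+\delta,\qquad\text{where }\delta>0 .
\]

Let $m$ be a power of $5$, let $W$ be the kernel of an epimorphism $F_s\to C_m$, and put $G_2=F_s/W'W^5$. This is a finite metabelian $5$-group with $d(G_2)\le s$. By the Nielsen--Schreier formula, $E=W/W'W^5$ is elementary abelian of rank $m(s-1)+1$. Let $G_2$ act on $A_5^m$ by permuting the coordinates through $C_m$. By Lemma~\ref{shapiro},
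\[
|Z^1(G_2,A_5^m)|=60^{m-1}|\Hom(E,A_5)|\ge60^{m-1}5^{m(s-1)} .
\]
So $\eta_{A_5}(G_2)\ge1-1/m+(s-1)\log_{60}5$.

For $i\ge3$ let $G_i=C_{p_i}$, with distinct primes $p_i>5$. Lemmas \ref{lower} and \ref{shapiro} give
\[
\dG\ge n+s-1+\delta-\frac1m-\sum_{i\ge3}\frac1{p_i}.
\]
For large $m$ and $p_i$ the right side exceeds $n+s-1$. Hence $\dG\ge n+s$. \qed

\medskip
For $n=s=2$ we have $u_2=816$ and $\delta=\log_{60}(816/720)>0.03$, so $m=125$ works. Thus there is a finite group that needs four generators and is generated by two $2$-generator metabelian subgroups of coprime orders.

\subsection*{(iii) Failure of the conjectured lower bound}

Take $G_1=A_5[s]=A_5^k$, where $k=1+\phi_{s-1}(A_5)/120\le60^s$. Let $D$ be the claimed upper bound, that is,
\[
D=\Bigl\lceil s-1+\kappa+\sum_{i\ge2}\Bigl(1-\frac1{p_i}\Bigr)\Bigr\rceil .
\]
By Lemma~\ref{upper} it suffices to show that, for large $s$, we have $\sum_i\eta_T(G_i)\le D-\kappa$ for all finite simple $T$.

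\emph{The case $T=A_5$.} At least $12^{s-1}>121$ tuples of length $s-1$ fail to generate $A_5$. So
\[
|\Hom(G_1,A_5)|=1+120k=\phi_{s-1}(A_5)+121\le60^{s-1},
\]
and Lemma~\ref{power} gives $\eta_T(G_1)\le s-1$. For $p\ge7$ the group $C_p$ can act only trivially on $A_5$, and then $|Z^1(C_p,A_5)|=1$. An orbit of $p$ factors contributes $60^{p-1}$ cocycles, by Lemma~\ref{shapiro}. Hence $\eta_T(C_p)\le1-1/p$, and the required inequality follows.

\emph{The case $T\not\cong A_5$.} We claim that there are absolute constants $\lambda<1$ and $c$ with
\begin{equation}\label{gap}
\eta_T(G_1)\le\lambda s+c .
\end{equation}
For abelian $T$ this follows from Lemma~\ref{power}. Let $T$ be nonabelian, and take $l_0\ge1$ as in Lemma~\ref{few}(b) for $\varepsilon=0.1$.

Suppose $\ell(T)>l_0$. Fix three involutions generating $A_5$, and append $a-3$ arbitrary involutions. This gives $15^{a-3}$ generating $a$-tuples in distinct $\Aut A_5$-orbits. Take $a=3+\lceil s\log_{15}60\rceil\le1.52s+4$, so that $15^{a-3}\ge k$. By Hall's theorem $G_1$ is generated by $a$ involutions. Hence $\eta_T(G_1)\le0.6a\le0.92s+3$.

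Suppose instead that $l=\ell(T)\le l_0$. A homomorphism $G_1\to T$ is nontrivial on at most $l$ simple factors, and each factor is $2$-generated. Hence $|\Hom(G_1,T)|\le k^l|T|^{2l}$. Also $|T|\ge2\cdot60^l$, because $A_5^{\,l}$ is a proper subgroup of $T$. Lemma~\ref{power} now gives
\[
\eta_T(G_1)\le\frac{l_0\log60}{l_0\log60+\log2}\,s+2l_0 .
\]
This proves \eqref{gap}.

For $s$ large in terms of $n$, it follows that
\[
\sum_i\eta_T(G_i)\le\lambda s+c+n-1\le s-1\le D-\kappa
\]
for every $T\not\cong A_5$. \qed

\medskip\noindent\textbf{A remaining question.} We have not determined the optimal upper bound for factors of pairwise coprime orders. For $s\ge2$ it is at least $n+s$, by Theorem~\ref{C}(ii). Is it equal to $n+s$?

\begin{thebibliography}{99}\small
\bibitem{AH} M. Ab\'ert and P. Heged\H us, On the number of generators needed for free profinite products of finite groups, arXiv:math/0703105 (2007).
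\bibitem{AS} M. Aschbacher and G. M. Seitz, Involutions in Chevalley groups over fields of even order, \emph{Nagoya Math. J.} 63 (1976), 1--91.
\bibitem{BG} T. C. Burness and M. Giudici, \emph{Classical Groups, Derangements and Primes}, Cambridge University Press, 2016.
\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.
\bibitem{CGK} J. Cossey, K. W. Gruenberg and L. G. Kov\'acs, The presentation rank of a direct product of finite groups, \emph{J. Algebra} 28 (1974), 597--603.
\bibitem{DVL} F. Dalla Volta and A. Lucchini, Finite groups that need more generators than any proper quotient, \emph{J. Austral. Math. Soc. Ser. A} 64 (1998), 82--91.
\bibitem{DL} E. Detomi and A. Lucchini, Probabilistic generation of finite groups with a unique minimal normal subgroup, \emph{J. London Math. Soc.} 87 (2013), 689--706.
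\bibitem{EN} E. W. Ellers and W. Nolte, Bireflectionality of orthogonal and symplectic groups, \emph{Arch. Math.} 39 (1982), 113--118.
\bibitem{Ga} W. Gasch\"utz, Zu einem von B. H. und H. Neumann gestellten Problem, \emph{Math. Nachr.} 14 (1955), 249--252.
\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.
\bibitem{Gow} R. Gow, Products of two involutions in classical groups of characteristic 2, \emph{J. Algebra} 71 (1981), 583--591.
\bibitem{GL} K. W. Gruenberg and P. A. Linnell, Generation gaps and abelianised defects of free products, arXiv:math/0701225 (2007).
\bibitem{GMN} R. M. Guralnick, G. Malle and G. Navarro, Self-normalizing Sylow subgroups, \emph{Proc. Amer. Math. Soc.} 132 (2004), 973--979.
\bibitem{Ha} P. Hall, The Eulerian functions of a group, \emph{Quart. J. Math.} 7 (1936), 134--151.
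\bibitem{Je} M. Jerrum, A compact representation for permutation groups, \emph{J. Algorithms} 7 (1986), 60--78.
\bibitem{KS} L. G. Kov\'acs and H.-S. Sim, Generating finite soluble groups, \emph{Indag. Math.} 2 (1991), 229--232.
\bibitem{LP} M. W. Liebeck and L. Pyber, Upper bounds for the number of conjugacy classes of a finite group, \emph{J. Algebra} 198 (1997), 538--562.
\bibitem{L1} A. Lucchini, On the minimal number of generators of free profinite products of profinite groups, \emph{J. Group Theory} 4 (2001), 53--58.
\bibitem{L2} A. Lucchini, On the number of generators of finite images of free products of finite groups, \emph{J. Algebra} 245 (2001), 552--561.
\bibitem{LM} A. Lucchini and F. Menegazzo, Generators for finite groups with a unique minimal normal subgroup, \emph{Rend. Sem. Mat. Univ. Padova} 98 (1997), 173--191.
\end{thebibliography}

\end{document}
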